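# The optimal resonance bound for perturbations of hyperbolic space with support of any shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borthwick bounded the resonance counting function of a compactly supported perturbation of $\mathbb H^{n+1}$ in terms of a ball containing the perturbation. We replace the ball by an arbitrary smoothly bounded compact set $K$ and identify the optimal constant for every $K$. It is attained almost surely after adding a small random smooth real potential. It is strictly smaller than Borthwick's constant unless $K$ contains the whole boundary sphere of his ball. For connected unions of unit balls, its shape-dependent part is comparable to the volume of $K$, which can be exponentially smaller than the previous bound.

## 1. Introduction

### 1.1. Setting and known results

Let $\mathbb H=\mathbb H^{n+1}$, $n\ge1$, with Laplacian $\Delta\ge 0$. We say that $P=\Delta_g+V$ is *supported in* a compact set $K\subset\mathbb H$ if:

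- $(X,g)$ is a connected smooth Riemannian manifold obtained from $\mathbb H$ by replacing $K$ with a compact set $K_X$, so that $X\setminus K_X=\mathbb H\setminus K$ isometrically;
- the boundary of $X$, if any, carries the Dirichlet or Neumann condition;
- $V$ is smooth, real and supported in $K_X$.

Let $N_P(t)$ count, with multiplicity, the poles of the continuation of $(P-s(n-s))^{-1}$ in $|s-n/2|\le t$. Put
$$\widetilde N_P(a)=(n+1)\int_1^a\frac{N_P(t)}t\,dt,\qquad A_P=B_n^{(0)}+w_n\big[\operatorname{vol}(K_X,g)-\operatorname{vol}K\big].$$
Here $w_n=2(4\pi)^{-(n+1)/2}/\Gamma(\frac{n+3}2)$, and $B_n^{(0)}$ equals $2/(n+1)!$ for odd $n$ and $0$ for even $n$. Enlarging $K$ does not change $A_P$.

Borthwick [B1, Thm. 1.1] proved that if $P$ is supported in a closed ball of radius $r$, then
$$\widetilde N_P(a)\le\big(A_P+b(r)\big)a^{n+1}+o(a^{n+1}).\tag{1.1}$$
The constant $b(r)>0$ is an explicit integral, denoted $B_P^{(2)}$ in [B1]. Equality holds when the ball is a Dirichlet obstacle [B1, Thm. 1.2].

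For potentials on $\mathbb H$, Borthwick and Crompton improved the remainder to $O(a^n\log a)$ [BC, Thm. 1.1]. They showed that the constant is attained by radial potentials vanishing to finite order at the sphere, and as a limit superior by generic potentials in the ball. For other supports they obtained the generic order of growth, but no optimal constant.

The related sharp bounds of [B2, BP] rely on ends in which the variables separate. The sharp Euclidean bounds [St, DV, Cu] are also stated for an enclosing ball. Sjöstrand [Sj] treats random semiclassical potentials with strictly convex Euclidean support, but counts only resonances close to the real axis. To my knowledge, the constant in (1.1) has not previously been improved for non-spherical supports.

### 1.2. New results

Write $\nu=s-n/2$. In polar coordinates $x=(r,\hat x)$, let $\mathsf p(x,\omega)=(\cosh r-\sinh r\;\hat x\cdot\omega)^{-1}$. The spherical function $\varphi_\nu=\varphi_{-\nu}$ satisfies
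$$\varphi_\nu(d(x,y))=\int_{S^n}\mathsf p(x,\omega)^{\frac n2+\nu}\,\mathsf p(y,\omega)^{\frac n2-\nu}\,d\omega,\tag{1.2}$$
where $d\omega$ has mass one. Let $\Phi=\Phi(\nu)$ be the operator with this kernel, and let $\Phi_K=1_K\Phi1_K$. With $\mu_j$ denoting singular values, define
$$D_K(\nu)=\sum_j\log\big(1+\mu_j(\Phi_K(\nu))\big),$$
$$\mathcal F_K(a)=\frac{n+1}{2\pi}\int_{-\pi/2}^{\pi/2}D_K(ae^{i\theta})\,d\theta,\qquad \beta(K)=\limsup_{a\to\infty}\frac{\mathcal F_K(a)}{a^{n+1}}.$$
These quantities are isometry invariant and monotone in $K$. A *body* is the closure of a nonempty bounded open set with smooth boundary.

**Theorem 1 (upper bound).** If $P$ is supported in a body $K$, then
$$\widetilde N_P(a)\le A_Pa^{n+1}+\mathcal F_K(a)+O(a^n\log a).$$
In particular, (1.1) holds with $\beta(K)$ in place of $b(r)$.

**Theorem 2 (optimality for every shape).** Let $K$ be a body, and let $P$ be supported in a compact subset of its interior. There is a random real $C^\infty$ potential $V_\xi$, supported in $K$ and as small as desired in $C^\infty$, such that almost surely
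$$\widetilde N_{P+V_\xi}(a)=A_Pa^{n+1}+\mathcal F_K(a)+O(a^n\log^3a).$$
Thus $\beta(K)$ cannot be lowered for any body $K$, even for smooth real potentials on $\mathbb H$.

**Theorem 3 (strict improvement).** Let $B$ be a closed ball of radius $r$.

1. We have $\mathcal F_B(a)\sim b(r)a^{n+1}$ and $\mathcal F_B(a)\le b(r)a^{n+1}+O(a^n\log^3a)$.
2. For a body $K\subset B$ we have $\beta(K)\le b(r)$, with equality if and only if $\partial B\subset K$.

**Theorem 4 (volume law).** Let $K$ be a connected body and $K^{(1)}$ its unit neighbourhood. Then $\beta(K)\le C_n\operatorname{vol}K^{(1)}$. If $K$ is also a union of closed unit balls, then
$$c_n\operatorname{vol}K\le\beta(K)\le C_n\operatorname{vol}K.$$
The positive constants $c_n,C_n$ depend only on $n$.

The following consequences do not involve $\beta$.

**Corollary 5.** Let $B$ be a closed ball of radius $r$.

(a) The remainder in (1.1) is $O(a^n\log^3a)$ for all $P$ supported in $B$.

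(b) If $P$ is supported in a compact subset of $B$ that omits a point of $\partial B$, then $\limsup a^{-n-1}\widetilde N_P(a)<A_P+b(r)$. Hence $B$ is the only smooth obstacle in $B$ with connected exterior that attains (1.1).

(c) If $P$ is supported in the interior of $B$, then almost surely $N_{P+V_\xi}(t)=(A_P+b(r)+o(1))\,t^{n+1}$.

(d) If $P$ is supported in a connected body $K$, then
$$\limsup_{t\to\infty}t^{-n-1}N_P(t)\le C_n\big(\operatorname{vol}(K_X,g)+\operatorname{vol}K^{(1)}\big).$$

*Proof.* Part (a) follows from Theorems 1 and 3. So does (b), on taking $K$ to be $B$ with a small smooth dent. Part (c) follows from Theorems 2 and 3 and the monotonicity of the counting function. For (d), use Theorems 1 and 4 and $N_P(t)\le\widetilde N_P(e^{1/(n+1)}t)$. ∎

For example, for a tube of radius one and large length $L$, the optimal constant $\beta(K)$ is of order $L$. By (6.1) below, $b(r)\ge ce^{nL/2}$ for every ball containing the tube.

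We do not obtain a closed formula for $\beta(K)$ in general, and we do not prove that the limit superior defining it is always a limit.

### 1.3. Sources of the methods

Combining Jensen's formula with singular values follows [F, St, B1], and shrinking cutoffs appear in [DV, BC]. Holomorphic dependence on the potential was exploited by Christiansen [Ch]. The scheme of finding one potential with a large determinant and then proving a probabilistic lower bound is that of Hager and Sjöstrand; see [Sj]. Our way of finding that potential is a penalised form of the maximal-volume principle of numerical linear algebra. The reduction to rays in §4.2 is the device of [BG]. Section 6 adapts the hierarchy of the fast multipole method [GR].

## 2. Preliminaries

Unless stated otherwise, $\nu=ae^{i\theta}$ with $|\theta|<\pi/2$ and with $a\in\mathbb N+\frac14$ large. Constants $c,C>0$ are independent of $\nu$. We write $\|u\|_Z$ for the $L^2(Z)$ norm and $A^t$ for the transpose with respect to the bilinear pairing $\int uv$.

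### 2.1. Singular values

For a trace class operator $A$, put $\mathcal D(A)=\sum_j\log(1+\mu_j(A))$. We use the standard facts
$$\mathcal D(A)=\max_{\|Y\|\le1}\log|\det(1+YA)|,\qquad \|(1+A)^{-1}\|\le \frac{e^{\mathcal D(A)}}{|\det(1+A)|},\tag{2.1}$$
$$\mathcal D(A+A')\le\mathcal D(A)+\mathcal D(A'),\qquad \mathcal D(AA')\le\mathcal D(A)+\mathcal D(A').\tag{2.2}$$
See [GK] for (2.1) and [R] for the sum inequality. The product inequality follows from Horn's inequality and $1+xy\le(1+x)(1+y)$.

We often encounter operators satisfying
$$\mu_j(A)\le e^{Ca-cj^{1/n}}.\tag{2.3}$$
For these, the indices $j>C'a^n$ contribute $O(1)$ to $\mathcal D(A)$. Hence
$$\mathcal D(A)\le C'a^n\log(2+\|A\|)=O(a^{n+1}).\tag{2.4}$$

### 2.2. Quoted scattering theory

Let $\tau_P(\nu)$ be the relative scattering determinant. We use three results of [B1].

**(S1)** [B1, Thm. 2.2, Prop. 3.1.] We have $N_P(t)=O(t^{n+1})$. The function $\tau_P$ is the exponential of a polynomial of degree at most $n+1$, times a quotient of canonical products of genus $n+1$. The products run over the resonances of $P$ and $\Delta$ and their reflections.

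**(S2)** [B1, Prop. 3.2, Cor. 3.6, with the explicit resonances of $\Delta$.]
$$\widetilde N_P(a)=A_Pa^{n+1}+\frac{n+1}{2\pi}\int_{-\pi/2}^{\pi/2}\log|\tau_P(ae^{i\theta})|\,d\theta+O(a^n).$$

**(S3)** [B1, Lemma 4.1.] Let $P$ be supported in a compact set $K$, and put $R=(P-\frac{n^2}4+\nu^2)^{-1}$. Let $\chi_1,\chi\in C_c^\infty(\mathbb H)$, with $\chi_1=1$ near $K$ and $\chi=1$ near $\operatorname{supp}\chi_1$. Then
$$\tau_P(\nu)=\det\big(1+2\nu E(\nu)^t[\Delta,\chi]R[\Delta,\chi_1]E(-\nu)\big).$$
The free Poisson operator $E(\nu)$ has kernel $C_n2^{-\nu}\frac{\Gamma(n/2+\nu)}{\Gamma(1+\nu)}\mathsf p^{n/2+\nu}$; see [BC, §3.1].

By (S1) and the standard estimate for canonical products, $\tau_P$ and $1/\tau_P$ have Nevanlinna characteristic $O(a^{n+1}\log a)$. The small arcs lemma [EF, Lemma III] bounds $\int_I\log^+|f(ae^{i\theta})|\,d\theta$, for meromorphic $f$ and measurable $I$, by $C|I|(1+\log^+|I|^{-1})$ times the characteristic at radius $2a$. Therefore
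$$\int_I\big|\log|\tau_P(ae^{i\theta})|\big|\,d\theta\le C_P\,a^{n+1}(\log a)\,|I|\big(1+\log^+|I|^{-1}\big).\tag{2.5}$$

### 2.3. Free solutions

A *free solution* is a smooth function $u$ on all of $\mathbb H$ with $(\Delta-\frac{n^2}4+\nu^2)u=0$. For compactly supported $h\in L^2$, the function $\Phi h$ is a free solution.

**Lemma 2.1.** Fix a compact set $Z$, a function $\chi\in C_c^\infty(\mathbb H)$ equal to $1$ near $Z$, and a bounded open set $\Sigma\supset\operatorname{supp}d\chi$. If $\operatorname{Re}\nu\ge1$, every free solution satisfies
$$\|[\Delta,\chi]u\|\le Ca\|u\|_\Sigma,\qquad \|u\|_Z\le\frac C{\operatorname{Re}\nu}\,e^{-d(Z,\Sigma)\operatorname{Re}\nu}\|u\|_\Sigma.$$

*Proof.* The first bound is Caccioppoli's inequality. For the second, write
$$\chi u=\frac1\nu\int_0^\infty e^{-\nu t}\cos\Big(t\sqrt{\Delta-n^2/4}\Big)[\Delta,\chi]u\,dt.$$
By finite propagation speed, only times $t\ge d(Z,\Sigma)$ contribute on $Z$. ∎

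**Lemma 2.2.** For a fixed ball $B$, the operator $\Phi_B$ satisfies (2.3). Consequently $D_K(\nu)=O(a^{n+1})$ for every compact $K$.

*Proof.* For bounded $r$, the function $\zeta\mapsto(\cosh r-\zeta\sinh r)^{-n/2-\nu}$ is holomorphic and bounded by $e^{Ca}$ on a fixed disc of radius greater than $1$. Its Taylor expansion approximates $\mathsf p(x,\omega)^{n/2+\nu}$, with error $e^{Ca-ck}$, by a polynomial of degree $k$ in $\omega$. Such polynomials span a space of dimension $O(k^n)$ on $S^n$. By (1.2), $\Phi_B$ is within $e^{Ca-ck}$ of an operator of rank $O(k^n)$. ∎

For a body $K$, let $U=U_a$ denote its open neighbourhood of radius $a^{-2n-10}$.

**Lemma 2.3.** For $h\in L^2(U)$,
$$\|\Phi h\|_{C^1(U)}\le a^C\|\Phi h\|_K+e^{-ca^{n+5}}\|h\|.\tag{2.6}$$
Moreover, for each fixed $C_0$,
$$\mathcal D(a^{C_0}\Phi_U)\le D_K(\nu)+O(a^n\log a).\tag{2.7}$$

*Proof.* Use upper half-space coordinates. The function $\log\mathsf p$ is real analytic. By (1.2), $u=\Phi h$ therefore extends holomorphically to a fixed complex neighbourhood of $K$, with $|u|\le e^{Ca}\|h\|$ there.

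The body $K$ is a union of closed Euclidean balls of one small fixed radius. Let $\mathsf b$ be one of them, and let $q$ be the Taylor polynomial of $u$ of degree $k=\lceil a^{n+5}\rceil$ at its centre. On the doubled ball, $\|u-q\|_{C^1}\le e^{Ca-ck}\|h\|$.

Markov's inequality on a ball gives $\sup_{\mathsf b}|\nabla q|\le Ck^2\sup_{\mathsf b}|q|$. Applied near a maximum point of $|q|$, it yields $\sup_{\mathsf b}|q|\le Ck^{n+1}\|q\|_{\mathsf b}$. Iterating it in Taylor's formula gives $|q|+|\nabla q|\le Ck^2\sup_{\mathsf b}|q|$ within distance $O(k^{-2})$ of $\mathsf b$. These enlarged balls cover $U$, which proves (2.6).

By min–max, (2.6) implies $\mu_j(\Phi_U)\le a^C\mu_j(1_K\Phi_U)+1$. Transposing and applying (2.6) again gives $\mu_j(\Phi_U)\le a^C(1+\mu_j(\Phi_K))$. Use this for $j\le C'a^n$, and Lemma 2.2 for the other indices, to obtain (2.7). ∎

### 2.4. A symmetric determinant formula

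Let $P$ be supported in a body $K$. Choose a real $\chi\in C_c^\infty(U)$, equal to $1$ near $K$, with $\|\chi\|_{C^2}\le a^C$.

**Lemma 2.4.** On $L^2(U)$,
$$\tau_P(\nu)=\det(1+TF),\qquad T=|\nabla\chi|^2+[\Delta,\chi]R[\Delta,\chi],\qquad F=\gamma(\nu)\Phi_U,\tag{2.8}$$
where $\gamma$ is independent of $P$ and $|\gamma(\nu)|\asymp a^{n-1}$. We have $T^t=T$ and $F^t=F$. If $\operatorname{Re}\nu\ge1/a$, then $\|T\|\le a^C$.

*Proof.* For a free solution $u$, the function
$$\tilde u=(1-\chi)u+R[\Delta,\chi]u\tag{2.9}$$
solves the perturbed equation. It is independent of the cutoff, because the difference of two such functions lies in the domain of $P$ and in the kernel of $P-\frac{n^2}4+\nu^2$. Comparing the cutoffs $\chi_1$ and $\chi$ gives
$$[\Delta,\chi]R[\Delta,\chi_1]u=[\Delta,\chi](\tilde u-u)=[\Delta,\chi]R[\Delta,\chi]u-[\Delta,\chi]\chi u.$$
Now $[\Delta,\chi]\chi=\frac12[\Delta,\chi^2]-|\nabla\chi|^2$, and $\int v[\Delta,\chi^2]u=0$ for free solutions $u,v$. We may therefore replace $[\Delta,\chi]R[\Delta,\chi_1]$ by $T$ in (S3).

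Cyclicity of the determinant and (1.2) give (2.8), with $\gamma$ a nonzero constant multiple of $\sin(\pi\nu)\Gamma(\frac n2+\nu)\Gamma(\frac n2-\nu)$. This is a polynomial of degree $n-1$, multiplied by $\tan\pi\nu$ when $n$ is odd. Since $\operatorname{dist}(\nu,\frac12\mathbb Z)\ge\frac14$, we get $|\gamma|\asymp a^{n-1}$.

Symmetry follows from $R^t=R$ and $[\Delta,\chi]^t=-[\Delta,\chi]$. As $P$ is bounded below, the spectral theorem gives
$$\|R\|\le\frac C{a\operatorname{Re}\nu}.\tag{2.10}$$
For $\operatorname{Re}\nu\ge1/a$, the resolvent identity then bounds $R$ by $a^C$ as a map from the dual of the form domain to the form domain. The commutators have order one, so $\|T\|\le a^C$. ∎

## 3. Proof of Theorem 1

By (2.1), the continuous even function $D_K$ is subharmonic on $\mathbb C$. Thus $\mathcal F_K$ is nondecreasing. Also $\widetilde N_P(a+1)-\widetilde N_P(a)=O(a^n)$ by (S1). It therefore suffices to prove Theorems 1 and 2 for $a\in\mathbb N+\frac14$: round $a$ down for the upper bound and up for the lower bound.

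For $\operatorname{Re}\nu\ge1/a$, Lemma 2.4 and (2.7) give
$$\log|\tau_P(\nu)|\le D_K(\nu)+Ca^n\log a.$$
The remaining angles have measure $O(a^{-2})$ and contribute $O(a^{n-1}\log^2a)$ by (2.5). Now apply (S2). ∎

## 4. Proof of Theorem 2

Choose $\chi_0\in C_c^\infty(\operatorname{int}K)$ equal to $1$ near a compact set supporting $P$. Let
$$S=\{x\in K:0<d(x,\partial K)<\delta\},$$
where $\delta$ is so small that $S$ has smooth boundary and $\overline S\cap\operatorname{supp}\chi_0=\emptyset$.

In upper half-space coordinates, let $\mathcal Q_m$ be the set of dyadic cubes of side $2^{-m}$ with closure in $S$. Fix a nonzero $\psi\in C_c^\infty((0,1)^{n+1})$ with $0\le\psi\le1$, and let $\psi_Q$ be its rescaled copy in $Q$. Define
$$V_\xi=\sum_{m\ge m_0}2^{-m^2}\sum_{Q\in\mathcal Q_m}\xi_Q\psi_Q,$$
where the $\xi_Q$ are independent and uniform on $[-1,1]$. The series converges in $C^\infty$, and its sum is uniformly small in $C^\infty$ when $m_0$ is large.

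Fix $\nu$ with $\operatorname{Re}\nu\ge\log a$. Put
$$m=\lceil\sigma\log_2a\rceil,\qquad\varepsilon=2^{-m^2},\qquad N=\#\mathcal Q_m=O(a^{\sigma(n+1)}),$$
where the constant $\sigma$ is chosen in Step 3 below.

Freeze all coefficients outside level $m$. Replace those at level $m$ by $z\in\mathbb C^N$ with $\|z\|_\infty<12$, and call the resulting potential $W_z$. These potentials are uniformly bounded. By a Neumann series, the resolvent $R=R(z)$ of $P+W_z$ is holomorphic in $z$ and satisfies (2.10) and $R^t=R$.

Define $T(z)$ by (2.8), and put $f(z)=\det(1+T(z)F)$. For real $z$, this equals $\tau_{P+W_z}(\nu)$. As in §3,
$$\log|f(z)|\le D_K(\nu)+C_1a^n\log a=O(a^{n+1}).\tag{4.1}$$
All estimates in §§4.1–4.2 are uniform in the frozen coefficients.

### 4.1. A potential with nearly maximal determinant

**Proposition 4.1.** Suppose that $z^0\in[-1,1]^N$ and $\log|f(z^0)|\ge-a^{n+4}$. Then there is $z^*\in\mathbb C^N$ with $\|z^*-z^0\|_\infty\le1$ and
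$$\log|f(z^*)|\ge D_K(\nu)-Ca^n\log^2a.$$

*Proof.* **Step 1: a penalised maximum.** Put $\Lambda=2a^{n+4}$, and let $z^*$ maximise $\log|f(z)|-\Lambda\|z-z^0\|_\infty$ on $\|z-z^0\|_\infty\le2$. Comparison with $z^0$, together with (4.1), gives
$$\|z^*-z^0\|_\infty\le1,\qquad\log|f(z^*)|\ge-a^{n+4}.$$
Maximality gives $|f(z^*+w)/f(z^*)|\le e^{\Lambda\|w\|_\infty}$ for $\|w\|_\infty\le1$. Cauchy's estimates on the polydisc of radius $1/\Lambda$ then yield
$$|\partial_Q\partial_{Q'}\log f(z^*)|\le C\Lambda^2\qquad(Q,Q'\in\mathcal Q_m).\tag{4.2}$$

From now on all operators are evaluated at $z^*$. Set
$$G=F(1+TF)^{-1}=G^t,\qquad G_K=1_KG1_K,\qquad J=1+\|G_K\|_{HS}.$$
We will deduce from (4.2) that $J\le e^{C\log^2a}$.

**Step 2: regularity of $G$.** By (2.1), $\|(1+TF)^{-1}\|\le e^{2a^{n+4}}$. Hence (2.6) gives
$$\|Gh\|_{C^1(U)}\le a^C\|Gh\|_K+\|h\|.$$
Taking $h$ supported in $K$ gives $\|G1_K\|\le a^CJ$. By symmetry $\|1_KG\|\le a^CJ$, and so
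$$\|G\|_{L^2(U)\to C^1(U)}\le a^CJ.\tag{4.3}$$
The exponent here does not depend on $\sigma$. Lemma 2.2 also gives $\mu_j(G)\le e^{3a^{n+4}-cj^{1/n}}$. Together with (4.3), this bounds the trace norm:
$$\|G\|_1\le a^CJ.\tag{4.4}$$

**Step 3: approximation by a step kernel.** Let $\mathcal A=1_SR[\Delta,\chi]$. For a free solution $u$ we have $\mathcal Au=1_S\tilde u$, where $\tilde u$ is given by (2.9) for $P+W_{z^*}$. The uniqueness argument following (2.9) also gives
$$\tilde u=(1-\chi_0)u+R\big([\Delta,\chi_0]u-W_{z^*}u\big).$$
Apply (2.10) and Lemma 2.1 with $\Sigma=\operatorname{int}K$. This gives
$$\|\mathcal Au-1_Su\|+\|u\|_{K\setminus S}\le\frac C{\log a}\|u\|_K.$$
The range of $G$ consists of restrictions of free solutions. Summing over an orthonormal basis, we obtain for every bounded operator $Y$
$$\|(\mathcal A-1_K)GY\|_{HS}\le\frac C{\log a}\|1_KGY\|_{HS}.$$
Use this with $Y=1_K$, transpose, and then use it with $Y=\mathcal A^t$. The same argument applies with $1_S$ in place of $\mathcal A$. For $\widetilde G=\mathcal AG\mathcal A^t$ and $G_S=1_SG1_S$, the result is
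$$\|\widetilde G-G_K\|_{HS}+\|G_S-G_K\|_{HS}=o(J).$$

Let $\Pi$ be the orthogonal projection onto the span of the functions $1_Q$, $Q\in\mathcal Q_m$, and put $G_0=\Pi G_S\Pi$. By (4.3), the map $x\mapsto G(x,\cdot)\in L^2(U)$ and its gradient are bounded by $a^CJ$. The cubes have diameter $O(2^{-m})$ and cover $S$ up to measure $O(2^{-m})$. Therefore
$$\|G_S-G_0\|_{HS}\le2\|(1-\Pi)G_S\|_{HS}\le2^{-m/2}a^CJ.$$
Fix $\sigma$ so large that this is at most $J/a$. Then
$$\|\widetilde G-G_0\|_{HS}=o(J),\qquad\|G_0\|_{HS}=J-1+o(J).\tag{4.5}$$

**Step 4: the bound on $J$.** We have $\partial_QT=\varepsilon\mathcal A^t\psi_Q\mathcal A$ and $\|\partial_Q\partial_{Q'}T\|\le a^C$. Differentiating the determinant twice and using the symmetry of $\widetilde G$ gives
$$\partial_Q\partial_{Q'}\log f=\operatorname{tr}\big((\partial_Q\partial_{Q'}T)G\big)-\varepsilon^2I_{QQ'},$$
where
$$I_{QQ'}=\iint\psi_Q(x)\psi_{Q'}(y)\,\widetilde G(x,y)^2\,dx\,dy.$$
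By (4.2), (4.4) and $N\le a^C$,
$$\varepsilon^2\sum_{Q,Q'}|I_{QQ'}|\le a^CJ.$$
On the other hand, the kernel of $G_0$ is constant on each $Q\times Q'$, and $\int\psi_Q\ge c\operatorname{vol}Q$. If $J\ge2$, then (4.5) gives
$$\sum_{Q,Q'}|I_{QQ'}|\ge c\|G_0\|_{HS}^2-\|\widetilde G-G_0\|_{HS}\|\widetilde G+G_0\|_{HS}\ge c'J^2.$$
In all cases, therefore, $J\le\varepsilon^{-2}a^C\le e^{C\log^2a}$.

**Step 5: conclusion.** By (4.3), both $G$ and $(1+TF)^{-1}=1-TG$ have norm at most $e^{C\log^2a}$. Thus $G$ satisfies (2.3).

By (2.1), choose a contraction $Y$ with $\log|\det(1+YF)|=\mathcal D(F)$. From the identity
$$1+YF=\big(1+(Y-T)G\big)(1+TF)$$
and (2.4), we obtain
$$\mathcal D(F)\le\mathcal D\big((Y-T)G\big)+\log|f(z^*)|\le Ca^n\log^2a+\log|f(z^*)|.$$
Finally, $|\gamma|\ge c$ and Lemma 2.2 give $\mathcal D(F)\ge D_K(\nu)-Ca^n$. ∎

### 4.2. From one potential to most potentials

**Proposition 4.2.** There is a constant $C_2$ such that, for $\operatorname{Re}\nu\ge\log a$,
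$$\mathbb P\Big(-a^{n+4}\le\log|\tau_{P+V_\xi}(\nu)|<D_K(\nu)-C_2a^n\log^3a\Big)\le a^{-4}.\tag{4.6}$$

*Proof.* Condition on the frozen coefficients. If the event is nonempty, Proposition 4.1 applies. Put $f_1=f\exp(-D_K(\nu)-C_1a^n\log a)$. Then $|f_1|\le1$ on $\|z\|_\infty<12$, and $|f_1(z^*)|\ge e^{-M}$ with $M=Ca^n\log^2a$.

Consider the curve
$$\zeta\mapsto-\frac{\zeta^2}9\operatorname{Re}z^*+\frac\zeta3\operatorname{Im}z^*.$$
It maps $|\zeta|\le4$ into the polydisc, maps $[-1,1]$ into $[-1,1]^N$, and maps $3i$ to $z^*$. The two-constants theorem in $\{|\zeta|<4\}\setminus[-1,1]$ gives a point $z^1\in[-1,1]^N$ with $|f_1(z^1)|\ge e^{-CM}$.

For $y\in\partial[-1,1]^N$, the function $\zeta\mapsto f_1(z^1+\zeta(y-z^1))$ is holomorphic and bounded by $1$ on $|\zeta|\le2e$. Its modulus at $0$ is at least $e^{-CM}$. Cartan's minimum modulus estimate [L, Ch. I, Thm. 11] gives, for $\lambda\ge1$,
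$$\big|\{\zeta\in[0,1]:\log|f_1(z^1+\zeta(y-z^1))|<-C'M\lambda\}\big|\le e^{-\lambda}.$$
A uniform point of the cube can be written as $z^1+\zeta(y-z^1)$, where $\zeta$ is independent of $y$ and has density $N\zeta^{N-1}\le N$ on $[0,1]$. Hence
$$\mathbb P\big(\log|f_1|<-C'M\lambda\big)\le Ne^{-\lambda}.$$
Take $\lambda=\log(Na^4)=O(\log a)$. ∎

By Fubini's theorem and Markov's inequality, the set of angles at which the event in (4.6) occurs has measure greater than $a^{-2}$ with probability at most $\pi a^{-2}$. By Borel–Cantelli, almost surely this set has measure at most $a^{-2}$ for all large $a\in\mathbb N+\frac14$.

Fix such a sample $\xi$. By (2.5), the angles with $\log|\tau_{P+V_\xi}|<-a^{n+4}$ have measure $O(a^{-3}\log a)$. The angles with $\operatorname{Re}\nu<\log a$ have measure $O(a^{-1}\log a)$. Thus
$$\log|\tau_{P+V_\xi}(\nu)|\ge D_K(\nu)-C_2a^n\log^3a$$
outside a set of angles of measure $O(a^{-1}\log a)$.

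Over that set, the integrals of $D_K$ and of $\big|\log|\tau_{P+V_\xi}|\big|$ are $O(a^n\log^3a)$, by Lemma 2.2 and (2.5). Now (S2) gives the lower bound in Theorem 2, and Theorem 1 gives the upper bound. ∎

## 5. Proof of Theorem 3

**Part 1.** The spherical obstacle attains (1.1), so Theorem 1 gives $\mathcal F_B(a)\ge(b(r)-o(1))a^{n+1}$. Conversely, apply Theorem 2 with $P=\Delta$ and $K=B$. The resulting potential satisfies (1.1) with remainder $O(a^n\log a)$, by [BC, Thm. 1.1]. This gives the stated upper bound on $\mathcal F_B$.

**Part 2, the case of equality.** Monotonicity gives $\beta(K)\le b(r)$. If $\partial B\subset K$, the body $K$ contains an inner collar of $\partial B$. For $\operatorname{Re}\nu\ge1$, Lemma 2.1 gives $\|u\|_B\le C\|u\|_K$ for free solutions. Applying this on both sides of $\Phi$ yields $\mu_j(\Phi_B)\le C^2\mu_j(\Phi_K)$. Thus $D_B\le D_K+O(a^n)$ outside a set of angles of measure $O(1/a)$, and $\beta(K)=b(r)$.

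**Part 2, strict inequality.** Suppose $x_0\in\partial B\setminus K$, and let $y_0$ be its antipode. The only point of $B$ at distance $2r$ from $y_0$ is $x_0$. So for some $0<\rho<r/10$,
$$\max_{x\in K}d(x,y_0)\le2r-10\rho.$$
Let $B_1,B_2\subset B$ be the balls of radius $\rho$ tangent to $\partial B$ at $x_0,y_0$ respectively. Let $y$ be the centre of $B_2$.

Apply part 1 and Lemma 2.2 to $B_2$. Since $b(\rho)>0$, for each large $a$ there is a set $\Theta_a$ of angles, of measure at least $c$, on which
$$\operatorname{Re}\nu\ge ca,\qquad D_{B_2}(\nu)\ge ca^{n+1}.$$
By Lemma 2.2, singular values below $1$ contribute $O(a^n)$ to $D_{B_2}$, and each other singular value contributes $O(a)$. For $\theta\in\Theta_a$, therefore, $\Phi_{B_2}$ has at least $ca^n$ singular values that are at least $1$.

Consider the shell $\Sigma=\{x:|d(x,y)-(2r-2\rho)|<\rho/2\}$. Lemma 2.1 gives
$$\mu_j(1_\Sigma\Phi1_{B_2})\ge c\,e^{(2r-4\rho)\operatorname{Re}\nu}\mu_j(\Phi_{B_2}).$$
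The shell is covered by a fixed number $k$ of images of $B_1$ under rotations about $y$. These rotations preserve $B_2$ and $\Phi$. Ky Fan's inequality therefore gives
$$\mu_{kj}(1_\Sigma\Phi1_{B_2})\le k\,\mu_j(1_{B_1}\Phi1_{B_2}).$$
Hence there is a subspace $\mathcal E\subset L^2(B_2)$ of dimension at least $ca^n$ on which
$$\|\Phi h\|_B\ge c\,e^{(2r-4\rho)\operatorname{Re}\nu}\|h\|.\tag{5.1}$$
Formula (1.2), with one point at the origin, gives $|\varphi_\nu(t)|\le e^{t\operatorname{Re}\nu}\varphi_0(t)\le e^{t\operatorname{Re}\nu}$. Thus, for all $h\in L^2(B_2)$,
$$\|\Phi h\|_K\le Ce^{(2r-8\rho)\operatorname{Re}\nu}\|h\|.\tag{5.2}$$

On $L^2(B)$, put
$$M_K=1+\Phi_B^*1_K\Phi_B,\qquad M_B=1+\Phi_B^*\Phi_B.$$
Then $M_K\le M_B$. By (5.1) and (5.2), $\langle M_Kh,h\rangle\le e^{-ca}\langle M_Bh,h\rangle$ on $\mathcal E$. So $M_B^{-1/2}M_KM_B^{-1/2}$ has spectrum in $(0,1]$, with at least $ca^n$ eigenvalues at most $e^{-ca}$. It follows that
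$$\log\det M_K\le\log\det M_B-ca^{n+1}.$$
By Lemma 2.2, $D_K\le\mathcal D(1_K\Phi_B)\le\frac12\log\det M_K+O(a^n)$. Also $\frac12\log\det M_B\le D_B$. Thus $D_K\le D_B-ca^{n+1}$ on $\Theta_a$, while $D_K\le D_B$ at every angle. Integrating gives $\beta(K)<b(r)$. ∎

## 6. Proof of Theorem 4

In this section all constants depend only on $n$.

### 6.1. The lower bound

Conformal changes of the metric supported inside $K$ can make $\operatorname{vol}(K,g)$ arbitrarily small. Since $\widetilde N_P\ge0$, Theorem 1 gives
$$\beta(K)\ge w_n\operatorname{vol}K-B_n^{(0)}\tag{6.1}$$
for every body. If $K$ contains a unit ball, then also $\beta(K)\ge b(1)>0$. Together these give $\beta(K)\ge c_n\operatorname{vol}K$.

If $K$ is a union of unit balls, choose a maximal disjoint family of them. The concentric balls of radius $4$ cover $K^{(1)}$, so $\operatorname{vol}K^{(1)}\le C\operatorname{vol}K$. It remains to prove, for connected bodies, that
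$$D_K(\nu)\le C\operatorname{vol}(K^{(1)})\,a^{n+1}.\tag{6.2}$$

### 6.2. A dyadic tree

Use upper half-space coordinates $z=(x,t)$. A point of $K$ farthest from a fixed point lies on a supporting hyperplane of $K$. After an isometry, we may therefore assume that
$$(0,1)\in K\subset\{|x|^2+t^2\le1\}.$$
A half-open dyadic cube $Q\subset\mathbb R^n$ of *level* $k\ge0$ has side $\ell_Q=2^{-k}$ and centre $c_Q$. Define its *tent* and its *box* by
$$\widehat Q=Q\times(0,\ell_Q],\qquad W_Q=Q\times(\ell_Q/2,\ell_Q].$$
Let $\mathcal T$ be the finite set of cubes whose tents meet $K$, and put $M=\#\mathcal T$.

**Lemma 6.1.** $M\le C\operatorname{vol}K^{(1)}$.

*Proof.* Let $m_k$ and $v_k$ count the tents and the boxes of level $k$ that meet $K$. The boxes are disjoint, mutually isometric and of bounded hyperbolic diameter. A covering argument therefore gives $\sum_k v_k\le C\operatorname{vol}K^{(1)}$.

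Fix $j$ with $2^j\ge2\cdot3^n$, and let $Q\in\mathcal T$ have level $k$. At most $3^n(v_k+\dots+v_{k+j-1})$ such cubes have the property that $K$ meets $3Q\times(2^{-k-j},2^{-k}]$.

For any other $Q$, follow a path in $K$ from $\widehat Q$ to $(0,1)$. Its projection must leave $3Q$ while its height remains at most $2^{-k-j}$. The path therefore meets at least $2^j$ tents of level $k+j$ over $3Q$. Hence
$$m_k\le3^n(v_k+\dots+v_{k+j-1})+3^n2^{-j}m_{k+j}.$$
Sum over $k$ and absorb the last term. ∎

### 6.3. Propagation along the tree

In this subsection and the next, $\nu$ is any point of the full circle $|\nu|=a$, and $s=\frac n2+\nu$. The function $t^sf$ solves $(\Delta-s(n-s))(t^sf)=0$ exactly when
$$t\Big(\partial_t^2+\sum_i\partial_{x_i}^2\Big)f+(1+2\nu)\partial_tf=0.\tag{6.3}$$

Let $\Omega_Q\subset\mathbb C^{n+1}$ be the ball with centre $(c_Q,0)$ and radius $(2\sqrt n+2)\ell_Q$. For concentric dilations we have $\widehat Q\subset\frac12\Omega_Q$ and $\frac32\Omega_Q\subset\Omega_{Q^+}$, where $Q^+$ is the parent of $Q$.

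Let $H_Q$ be the Hilbert space of holomorphic solutions of (6.3) in $L^2(\Omega_Q)$, with normalised Lebesgue measure. Put $\mathcal H=\bigoplus_{Q\in\mathcal T}H_Q$, and define
$$\mathcal U:\mathcal H\to L^2(K),\qquad\mathcal Uf=\sum_Q1_{K\cap\widehat Q}\,(t/\ell_Q)^sf_Q.$$

**Lemma 6.2.** If $0\le\lambda\le e^{Ca}$, then $\mathcal D(\lambda\mathcal U)\le C'Ma^{n+1}$.

*Proof.* Equation (6.3) is homogeneous about $(c_Q,0)$. So the Taylor polynomials of a solution at that point are again solutions.

A polynomial solution is determined by its value and its $x_1$-derivative on a hyperplane $x_1=\text{const}$. Indeed, if both vanish, the term of lowest order in the normal variable contradicts (6.3). Thus the polynomial solutions of degree at most $k$ form a space of dimension at most $2\binom{k+n}n$.

By Taylor approximation, the restriction maps $H_{Q^+}\to H_Q$ and $H_Q\to L^2(W_Q)$ therefore have singular values at most $Ce^{-cj^{1/n}}$, uniformly in $Q$ and $\nu$. Define
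$$(\mathcal Nf)_Q=2^{-s}f_{Q^+}|_{\Omega_Q},\qquad\mathcal Of=\sum_Q1_{K\cap W_Q}(t/\ell_Q)^sf_Q,$$
with $(\mathcal Nf)_Q=0$ at level $0$. Each of $\mathcal N$ and $\lambda\mathcal O$ is a sum of at most $M$ operators satisfying (2.3). By (2.2) and (2.4),
$$\mathcal D(\mathcal N)+\mathcal D(\lambda\mathcal O)\le C'Ma^{n+1}.$$

The operator $\mathcal N$ is nilpotent, so $\det(1-\mathcal N)=1$. Summing over ancestors gives $\mathcal U=\mathcal O(1-\mathcal N)^{-1}$. For every contraction $Y:L^2(K)\to\mathcal H$, it follows that
$$\det(1+\lambda Y\mathcal U)=\det(1-\mathcal N+\lambda Y\mathcal O).$$
Now apply (2.1) and (2.2). ∎

### 6.4. Decomposition of the kernel

The connection formula for spherical functions [Ko, §2] reads
$$\varphi_\nu=\mathbf c(-\nu)\Psi_\nu+\mathbf c(\nu)\Psi_{-\nu},\qquad\mathbf c(\nu)=C_n\frac{\Gamma(\nu)}{\Gamma(\nu+n/2)},$$
where
$$\Psi_\nu(r)=(2\cosh r)^{-s}\,h\Big(\frac1{\cosh r}\Big),\qquad h(\zeta)=\sum_{j\ge0}\frac{(s)_{2j}}{4^j\,j!\,(1+\nu)_j}\zeta^{2j}.$$
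The kernel $\Psi_\nu(d(z,z'))$ solves the free equation in each variable off the diagonal.

Since $\operatorname{dist}(\nu,\frac12\mathbb Z)\ge\frac14$, Stirling's formula and the reflection formula give $|\mathbf c(\pm\nu)|\le C$. The $k$-th smallest of the numbers $|\nu+l|$, $l\in\mathbb Z$, is at least $k/4$. So $|(1+\nu)_j|\ge4^{-j}j!$. Also $|(s)_{2j}|\le2^{|s|+2j}(2j)!$. Consequently
$$|h(\zeta)|\le2^{|s|+1}\qquad\text{for }|\zeta|\le\tfrac18.\tag{6.4}$$
With $q=\sum_i(x_i-x_i')^2+t^2+t'^2$, we have
$$\Psi_\nu(d(z,z'))=(tt'/q)^s\,h(2tt'/q).\tag{6.5}$$

Fix large dimensional constants $L$ and $p\in\mathbb N$. Call two cubes of the same side $\ell$ *far* if their distance is at least $L\ell$, and *near* otherwise. Children of far cubes are far, and all level-zero cubes of $\mathcal T$ are mutually near.

The following products, with $Q,Q'\in\mathcal T$ and intersected with $K\times K$, partition $K\times K$:

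1. $\widehat Q\times\widehat{Q'}$, where $Q,Q'$ are far and their parents are near.
2. $\widehat Q\times W_{Q'}$, where $\ell_Q=2^{-p}\ell_{Q'}$ and the ancestor of $Q$ of side $\ell_{Q'}$ is near $Q'$.
3. The transposes of the products of type 2.
4. $W_Q\times W_{Q'}$, where the levels differ by less than $p$ and the cubes containing $Q,Q'$ at the coarser level are near.

To see this, take two points, and consider the cubes containing their projections at the coarser of their two box levels. If these cubes are far, the first level at which the ancestors are far determines a unique product of type 1. Otherwise the difference of the box levels determines a unique product of type 2, 3 or 4. Each cube occurs in $O(1)$ products.

**Type 4.** Here $W_Q\cup W_{Q'}$ lies in a hyperbolic ball of bounded radius. By Lemma 2.2 and (2.2), these parts of $\Phi_K$ have total $\mathcal D$ at most $CMa^{n+1}$.

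For the other types it suffices to treat $\Psi_\nu$ in place of $\varphi_\nu$, since $\nu$ ranges over the full circle.

**Type 1.** Put $\ell=\ell_Q$ and $q_0=|c_Q-c_{Q'}|^2\asymp L^2\ell^2$. If $L$ is large, then on $\Omega_Q\times\Omega_{Q'}$,
$$|q-q_0|\le q_0/2,\qquad|2tt'/q|\le1/8.\tag{6.6}$$
By (6.5), the kernel equals $(t/\ell)^s(t'/\ell)^s\kappa(z,z')$, where $\kappa=(\ell^2/q)^sh(2tt'/q)$. By (6.4), $\kappa$ is holomorphic and bounded by $e^{Ca}$. By analytic continuation it solves (6.3) in each variable. So $\kappa\in H_Q\otimes H_{Q'}$, with norm at most $e^{Ca}$.

The sum of all type 1 parts is therefore $\mathcal U\mathcal M\mathcal U^t$, where $\mathcal M:\mathcal H^*\to\mathcal H$ has these tensors as its blocks. Each row and column has $O(1)$ nonzero blocks, so $\|\mathcal M\|\le e^{Ca}$. By (2.2) and Lemma 6.2,
$$\mathcal D(\mathcal U\mathcal M\mathcal U^t)\le\mathcal D(e^{Ca}\mathcal U)+\mathcal D(\mathcal U)\le CMa^{n+1}.$$

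**Types 2 and 3.** For type 2, let $z\in\Omega_Q$ and $z'\in W_{Q'}$, and put $q_0=|c_Q-x'|^2+t'^2\asymp\ell_{Q'}^2$. If $p$ is large, (6.6) holds again. The kernel equals $(t/\ell_Q)^s\kappa(z,z')$, where $\kappa=(\ell_Qt'/q)^sh(2tt'/q)$. Here $\kappa(\cdot,z')\in H_Q$ has norm at most $e^{Ca}$.

The boxes have fixed volume, and each cube occurs $O(1)$ times. So the sum of the type 2 parts is $\mathcal U\mathcal M'$, with $\mathcal M':L^2(K)\to\mathcal H$ of norm at most $e^{Ca}$. Lemma 6.2 gives $\mathcal D(\mathcal U\mathcal M')\le CMa^{n+1}$. Type 3 follows by transposition.

Adding the four types by (2.2) gives $D_K(\nu)\le CMa^{n+1}$. Lemma 6.1 now proves (6.2), and with it Theorem 4. ∎

## References

- [B1] D. Borthwick, *Sharp upper bounds on resonances for perturbations of hyperbolic space*, Asymptot. Anal. 69 (2010), 45–85; arXiv:0910.2439.
- [B2] D. Borthwick, *Sharp geometric upper bounds on resonances for surfaces with hyperbolic ends*, Anal. PDE 5 (2012), 513–552.
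- [BC] D. Borthwick and C. Crompton, *Resonance asymptotics for Schrödinger operators on hyperbolic space*, J. Spectr. Theory 4 (2014); arXiv:1303.6660.
- [BP] D. Borthwick and P. Philipp, *Resonance asymptotics for asymptotically hyperbolic manifolds with warped-product ends*, Asymptot. Anal. 90 (2014), 281–323.
- [BG] Yu. Brudnyi and M. Ganzburg, *On an extremal problem for polynomials in n variables*, Math. USSR Izv. 7 (1973).
- [Ch] T. J. Christiansen, *Schrödinger operators and the distribution of resonances in sectors*, Anal. PDE 5 (2012); arXiv:1012.3767.
- [Cu] T. Cunningham, *Schrödinger operators with generic potentials achieve maximal resonance density*, arXiv:2606.09358.
- [DV] T.-C. Dinh and D.-V. Vu, *Asymptotic number of scattering resonances for generic Schrödinger operators*, Comm. Math. Phys. 326 (2014); arXiv:1207.4273.
- [EF] A. Edrei and W. H. J. Fuchs, *Bounds for the number of deficient values of certain classes of meromorphic functions*, Proc. London Math. Soc. (3) 12 (1962).
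- [F] R. Froese, *Upper bounds for the resonance counting function of Schrödinger operators in odd dimensions*, Canad. J. Math. 50 (1998).
- [GK] I. Gohberg and M. Krein, *Introduction to the Theory of Linear Nonselfadjoint Operators*, AMS, 1969.
- [GR] L. Greengard and V. Rokhlin, *A fast algorithm for particle simulations*, J. Comput. Phys. 73 (1987).
- [Ko] T. H. Koornwinder, *Jacobi functions and analysis on noncompact semisimple Lie groups*, in Special Functions: Group Theoretical Aspects and Applications, Reidel, 1984.
- [L] B. Ya. Levin, *Distribution of Zeros of Entire Functions*, AMS, 1964.
- [R] S. Yu. Rotfel'd, *Remarks on the singular numbers of a sum of completely continuous operators*, Funct. Anal. Appl. 1 (1967).
- [Sj] J. Sjöstrand, *Weyl law for semi-classical resonances with randomly perturbed potentials*, Mém. Soc. Math. Fr. 136 (2014); arXiv:1111.3549.
- [St] P. Stefanov, *Sharp upper bounds on the number of the scattering poles*, J. Funct. Anal. 231 (2006), 111–142.
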